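# Uniform Degree Bounds in the Dichotomy for Graph Homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Govorov proved that the partition function $Z_A(\cdot)$ of a symmetric complex matrix $A$ is either computable in polynomial time or #P-hard on graphs of some maximum degree $\Delta$. Their $\Delta$ depends on the entries of $A$. We remove this dependence. For an $m\times m$ matrix one can take $\Delta=3$ if the entries are nonnegative, $\Delta=7m$ if they are real, and $\Delta=2^{7m^2}$ in general. The first bound is optimal and proves a conjecture of Dyer and Greenhill from 2000. The second is optimal up to a constant factor. For complex matrices we show that $\Delta$ must grow at least quadratically.

## 1 Introduction

A homomorphism from a graph $G=(V,E)$ to a graph $H$ is a map of vertices that sends edges to edges. If $H$ has edge weights, given by a symmetric $m\times m$ matrix $A$, the weighted number of homomorphisms is the partition function
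$$Z_A(G)=\sum_{\xi:V\to[m]}\ \prod_{(u,v)\in E}A_{\xi(u),\xi(v)}.$$
The input $G$ may have parallel edges but has no loops. The entries of $A$ are fixed algebraic numbers.

For every $A$, this function is either computable in polynomial time or #P-hard. This was shown by Dyer and Greenhill [5] for 0-1 matrices, by Bulatov and Grohe [1] for nonnegative matrices, by Goldberg, Grohe, Jerrum and Thurley [7] for real matrices, and by Cai, Chen and Lu [2] for complex matrices.

The hard cases remain hard on graphs of bounded degree. This is proved in [5] for 0-1 matrices, by Govorov, Cai and Dyer [8] for nonnegative matrices, and by Cai and Govorov [3] in general. In all three papers the degree bound depends on $A$. Dyer and Greenhill conjectured that degree 3 suffices for 0-1 matrices. In [8] it is left open whether any universal bound exists for 0-1 or for nonnegative matrices. Xia [14] showed that none exists for complex matrices, unless #P is computable in polynomial time.

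Our main theorem is as follows.

**Theorem 1.1.** *Let $A$ be a symmetric $m\times m$ matrix with algebraic complex entries. Either $Z_A(\cdot)$ is computable in polynomial time on all graphs, or it is #P-hard on graphs of maximum degree at most $\Delta$, where*

- *(a) $\Delta=3$ if $A$ is nonnegative;*
- *(b) $\Delta=7m$ if $A$ is real;*
- *(c) $\Delta=2^{7m^2}$ in general.*

*In (a) and (b), hardness holds for simple graphs. In (a) the graphs can also be taken bipartite and of girth exceeding any fixed constant. In (c), hardness holds for simple graphs with a possibly larger degree bound that again depends only on $m$.*

The tractability criteria are those of [1] for (a), and of [2] for (b) and (c). Part (a) contains the Dyer–Greenhill conjecture.

**Corollary 1.2.** *Suppose some component of $H$ is not an isolated vertex, a complete graph with all loops, or a complete bipartite graph without loops. Then counting homomorphisms to $H$ is #P-complete on simple graphs of maximum degree 3.*

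Degree 2 is always tractable, so (a) cannot be improved. The next theorem shows that (b) has the right order. It also extends Xia's result to real matrices.

**Theorem 1.3.** *For every $m\ge4$ there are symmetric algebraic $m\times m$ matrices $A_1$ (real) and $A_2$ (complex) with #P-hard partition functions, such that*

- *$Z_{A_1}$ is computable in polynomial time on graphs of maximum degree less than $\lfloor m/2\rfloor$;*
- *$Z_{A_2}$ is computable in polynomial time on graphs of maximum degree less than $m(m-2)/4$.*

We do not close the gap between $m^2$ and $2^{O(m^2)}$ for complex matrices, and the bound for simple graphs in (c) is not explicit.

The proofs in [3, 8] simulate a vertex of high degree by a cycle of gadgets with nonsingular signatures. When $A$ is singular these gadgets are built by thickening, so they cannot give degree 3. Our proof of (a) takes a different route, through tensor networks. For (b) and (c) we keep the cycle construction and use a structural theorem of [3]. The new ingredient there is a hardness condition expressed by polynomials whose degree depends only on $m$.

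Logarithms of gadget signatures are also central to the recent planar dichotomies of Cai and Tang [4] and of Liu and Meng [11]. Those dichotomies restrict the topology of the input rather than its degree.

### Organization

Sections 2 and 3 collect definitions and known results, and Section 4 describes the proof. Sections 5 and 6 prove Theorem 1.1(a). Section 7 contains the reduction shared by parts (b) and (c), which are proved in Sections 8 and 9. Section 10 proves Theorem 1.3.

## 2 Preliminaries

We write $\mathrm{EVAL}(A)$ for the problem of computing $Z_A$, and $\mathrm{EVAL}^{(\Delta)}(A)$ for its restriction to maximum degree at most $\Delta$. Reductions are polynomial-time Turing reductions, and each works in a fixed number field. Objects that depend only on $A$ are constants. The case $m=1$ is tractable, so we assume $m\ge2$. The entrywise product of matrices is denoted by $\circ$.

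### 2.1 Edge gadgets and flat matrices

An *edge gadget* is a graph $\Gamma$ with two terminals $u^*,v^*$. Its *signature* $M_{\Gamma,A}(i,j)$ is the sum defining $Z_A(\Gamma)$, restricted to $\xi(u^*)=i$ and $\xi(v^*)=j$. The gadget is *simple* if it has no parallel edges and no edge between its terminals.

A matrix is *block-rank-1* if, after permuting its rows and its columns, it is a direct sum of rank-one blocks without zero entries and possibly a zero block. We call $B$ *$N$-flat* if its entrywise $N$th power is block-rank-1. Equivalently, the polynomial
$$\Psi_N(a,b,c,d)=abc\,\big((ad)^N-(bc)^N\big)$$
vanishes at $(B_{ik},B_{il},B_{jk},B_{jl})$ for all $i,j,k,l$. Following [3], $B$ is *mult-brk-1* if it is $N$-flat for some $N\ge 1$. For real $B$ this is the same as being 2-flat.

If a signature is not $N$-flat, we may assume that the gadget is connected. Indeed, terminals in different components give rank at most one, and components without a terminal contribute a scalar.

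### 2.2 Basic #P-hardness

**Theorem 2.1** ([1]). *For nonnegative symmetric $A$, the problem $\mathrm{EVAL}(A)$ is tractable if $A$ is block-rank-1, and #P-hard otherwise.*

**Theorem 2.2** ([2, Section 7]; see [3, Section 3.3]). *Let $B$ be a symmetric algebraic matrix.*

1. *If $B$ is not mult-brk-1, then $\mathrm{EVAL}(B)$ is #P-hard.*
2. *There is a symmetric matrix $\underline B$, the purification of $B$, with $\mathrm{EVAL}(\underline B)\equiv\mathrm{EVAL}(B)$. It is obtained by applying an injective multiplicative homomorphism to the nonzero entries of $B$. Each nonzero entry of $\underline B$ is a positive rational times a root of unity.*

**Theorem 2.3** ([3, Sections 7–9 and 20]). *If $A$ satisfies the criterion of [2], then $\mathrm{EVAL}(A)$ is tractable. Otherwise there is a simple edge gadget $\Gamma$ such that $M_{\Gamma,A}$ is not mult-brk-1.*

## 3 Algebraic preliminaries

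The first two lemmas are standard. Lemma 3.1(i) is the Vandermonde Argument of [3], and (iii) follows from Rolle's theorem.

**Lemma 3.1.** *Let $f(j)=\sum_{i=1}^T c_i\lambda_i^j$.*

- *(i) If $f(1)=\dots=f(T)=0$, then $\sum_{i:\lambda_i=\lambda}c_i=0$ for every $\lambda\neq0$. In particular $\sum_i c_i\overline{\lambda_i}=0$.*
- *(ii) If all $\lambda_i\ne0$ and $f$ vanishes on $T$ consecutive terms of an arithmetic progression, then it vanishes on the whole progression.*
- *(iii) If the $c_i$ are real and the $\lambda_i$ are positive, then $f$ is identically zero or has at most $T-1$ real zeros.*

**Lemma 3.2.** *Fix a square matrix $Q$ and $n_0\geq1$. Let $f(n)$ be a linear combination of products of $t$ entries of $Q^n$, with coefficients independent of $n$. From $f(n_0),\dots,f(n_0+\mathrm{poly}(t))$ we can compute in polynomial time:*

- *(i) the value $f(0)$, if $Q$ is nonsingular;*
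- *(ii) if $Q$ is real symmetric, the coefficients in $f(n)=\sum_\rho w(\rho)\rho^n$ $(n\ge 1)$, where $\rho$ runs over the distinct products of $t$ nonzero eigenvalues.*

*Proof.* By the Jordan form, $f(n)=\sum_\rho p_\rho(n)\rho^n$ with polynomially many distinct $\rho\ne0$ and $\deg p_\rho=O(t)$. In case (ii) the $p_\rho$ are constants. The resulting linear system is nonsingular [3, Section 3.5]. ∎

In (ii), $\sum_\rho w(\rho)$ is the value obtained by replacing $Q^n$ with the orthogonal projection onto the range of $Q$. A constant number of independent exponents can be treated one at a time.

**Lemma 3.3.** *If $a_1,\dots,a_s$ are nonzero and pairwise nonproportional vectors and $m\ge s$, then the tensors $a_x^{\otimes m}$ are linearly independent.*

*Proof.* Fix $x$. For each $y\neq x$ take a linear form that vanishes on $a_y$ but not on $a_x$. Multiply these forms, padding to degree $m$ with a form that is nonzero on $a_x$. The product vanishes on every $a_y$ except $a_x$. ∎

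## 4 A high-level description of the proof of Theorem 1.1

Let $A$ be nonnegative. Two vertices of degree 3 joined by a path act as an operator on a pair of wires. If $A$ is not block-rank-1, we obtain in this way a positive definite operator that is not a tensor product. Interpolation then provides gates $\exp(\theta X)$, where $X$ is not a sum of one-wire terms.

We show that every such $X$ is hard. Coupling a network to many auxiliary wires exposes it to a single Gaussian random field. Invariant theory allows us to replace this random field by a fixed generic one. Commutators with the fixed field remove the off-diagonal part of $X$. What remains is a classical spin system, to which Theorem 2.1 applies. All limits in this argument are taken exactly, by polynomial interpolation.

For real and complex $A$ we start from the gadget of Theorem 2.3, whose degrees are not controlled. We show that failure of $N$-flatness already implies hardness for a single $N$ depending only on $m$. As a function of the degree of one vertex, $\Psi_N$ is an exponential sum with boundedly many terms. Hence the weight of each vertex can be replaced by the weight of a vertex of bounded degree.

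## 5 Non-product interactions are hard

Let $U=\mathbb C^r$. A *gate* is an operator on some $U^{\otimes p}$, with $p$ input legs and $p$ output legs. A *network* is a finite collection of gates with a bijection from the output legs to the input legs. The matched pairs are *wires*.

The *value* of a network is the sum, over all assignments of basis vectors to wires, of the product of the gate entries. It does not depend on the basis, and it is multiplicative over disjoint unions. A network with some legs left unmatched defines an operator. We write $\tau$ for the trace, normalized by $\tau(I)=1$, and $\tau_2$ for the normalized partial trace over the last tensor factor.

Let $\mathcal L$ be a finite set of operators with algebraic entries, and let $c\ge1$. The problem $\mathrm{EXP}_c(\mathcal L)$ is defined as follows.

- The input is an integer $k$ in unary and a network whose gates are identities or of the form $\exp(\theta_iL)$, with $i\in[c]$ and $L\in\mathcal L$.
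- The output is the Taylor polynomial of its value in $\theta_1,\dots,\theta_c$, up to total degree $k$.

This section proves the following.

**Theorem 5.1.** *Let $X$ be a Hermitian operator on $U\otimes U$ with algebraic entries that commutes with the swap of the two factors. Suppose $X$ is not of the form $Y\otimes I+I\otimes Y$. Then $\mathrm{EXP}_c(\{X\})$ is #P-hard for some $c$.*

Write $\mathcal L'\preceq\mathcal L$ if for every $c$ there is a $c'$ with $\mathrm{EXP}_c(\mathcal L')\le\mathrm{EXP}_{c'}(\mathcal L)$. This relation is transitive. By increasing $c$ and substituting afterwards, we may assume that each variable is used with only one operator. In the same way we may use boundedly many scalar multiples of each variable.

### 5.1 Closure properties

The next lemma is an exact form of the product formulas used in quantum control (see, e.g., [12]). A *placement* of an operator is obtained by tensoring it with identities and permuting the factors.

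**Lemma 5.2.** *Let $L$ be a linear combination, a commutator, or a partial trace of placements of members of $\mathcal L$. Then $\mathcal L\cup\{L\}\preceq\mathcal L$.*

*Proof.* There is a network with unmatched legs whose operator, up to a known scalar, is
$$g(t)=I+t^bL+O(t^{b+1}),\qquad b\in\{1,2\}.$$
For the three operations we take, respectively,
$$\prod_i \exp(t\gamma_iL_i),\qquad e^{tL_1}e^{tL_2}e^{-tL_1}e^{-tL_2},\qquad \tau_2\exp(tL_1).$$
Write $\log g(t)=t^bL+\sum_{j>b}t^jL'_j$. Then
$$g(t/n)^{n^b}=\exp\Big(t^bL+\sum_{j>b}n^{b-j}t^jL'_j\Big).$$

Put $\theta_i=t_i^b$ for each variable used with $L$, and replace each gate $\exp(\theta_iL)$ by $n^b$ copies of $g(t_i/n)$ in series. A Taylor coefficient of total degree at most $bk$ in the new network is a polynomial in $1/n$ of degree at most $bk$. Its constant term is the corresponding coefficient of the original network. We find it by interpolation from $n=1,\dots,bk+1$. ∎

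Let $Y=\tau_2X$ and
$$X_0=X-Y\otimes I-I\otimes Y+\tau(X)\,I\otimes I .$$
Lemma 5.2 gives $\{X_0\}\preceq\{X\}$, and $X_0\ne0$ by hypothesis. The operator $X_0$ is Hermitian, commutes with the swap, and has zero partial traces. So it is a real symmetric 2-tensor over the space of traceless Hermitian operators. Diagonalizing this tensor gives
$$X_0=\sum_{a=1}^d c_a\,O_a\otimes O_a,\qquad \tau(O_a)=0,\qquad \tau(O_aO_b)=\delta_{ab}.$$
Here $d\ge1$, the $c_a$ are nonzero real algebraic numbers, and the $O_a$ are Hermitian with algebraic entries. For $y\in\mathbb R^d$ define the *field*
$$O(y)=\sum_a c_ay_aO_a .$$

### 5.2 A Gaussian field

Let $\Omega(y)$ be a network over $\{X_0,O(y)\}$ with $c$ variables. The Taylor coefficients of its value are polynomials in $y$. We write $\mathbb E$ for expectation over a standard Gaussian $y\in\mathbb R^d$.

**Lemma 5.3.** *For some $c'$ depending only on $c$, the expectations of these coefficients up to degree $k$ can be computed in polynomial time with an oracle for $\mathrm{EXP}_{c'}(\{X_0\})$.*

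*Proof.* We may assume that the field gates have their own variables. Order the field gates arbitrarily. Add $n$ closed auxiliary wires, each passing through all field gates in this order. Replace each gate $\exp(\theta O(y))$ by $\exp(\theta S_n)$ acting on $U\otimes U^{\otimes n}$, where
$$S_n=\sum_{j=1}^nX_0^{(0,j)}=\sum_a c_aO_a\otimes\Xi_a,\qquad \Xi_a=\sum_{j=1}^nO_a^{(j)} .$$
Superscripts indicate the factors acted upon. Call the new network $\Omega_n$. The proof of Lemma 5.2, with $g(t)=\prod_j\exp(tX_0^{(0,j)})$, computes its Taylor coefficients in time polynomial in $n$, $k$ and the size of $\Omega$.

Fix a monomial of degree $p$ in the field variables, and expand all exponentials. The coefficients of this monomial in $\Omega(y)$ and in $r^{-n}\Omega_n$ are, respectively,
$$\sum_{a\in[d]^p}z_a\,y_{a_1}\cdots y_{a_p}\qquad\text{and}\qquad\sum_{a\in[d]^p}z_a\,\tau(\Xi_{a_1}\cdots\Xi_{a_p}),$$
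with the same numbers $z_a$.

We now use the moment computation behind the central limit theorem of Giri and von Waldenfels [6]. Grouping factors by their auxiliary wire gives
$$\tau(\Xi_{a_1}\cdots\Xi_{a_p})=\sum_{\pi}n(n-1)\cdots(n-|\pi|+1)\prod_{\beta\in\pi}\tau\Big(\prod_{i\in\beta}O_{a_i}\Big),$$
where $\pi$ ranges over the set partitions of $[p]$ and the inner product is taken in increasing order of $i$. A partition with a singleton contributes zero. So this expression is a polynomial in $n$ of degree at most $p/2$.

For even $p$, the coefficient of $n^{p/2}$ is the sum over perfect pairings of $\prod\delta_{a_ia_j}$. By Wick's formula it equals $\mathbb E[y_{a_1}\cdots y_{a_p}]$. Interpolation in $n$ therefore yields the required expectation. For odd $p$ the expectation is zero. ∎

### 5.3 Fixing the field

**Lemma 5.4.** *For every $y_0\in\mathbb Q^d$ we have $\{X_0,O(y_0)\}\preceq\{X_0\}$.*

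*Proof.* Consider the polynomial functions on $\mathrm{End}(U\otimes U)\oplus\mathrm{End}(U)$ that are invariant under conjugation by $\mathrm{GL}(U)$. By the first fundamental theorem of invariant theory, they are spanned by the values of networks whose gates are the two arguments. By Hilbert's finiteness theorem, they form a finitely generated algebra. Both facts can be found in [13].

Fix networks $J_1,\dots,J_\kappa$ that generate this algebra, where $J_i$ has $n_i\ge1$ gates. Include with each one its reversal, obtained by inverting the bijection between legs. Let $J_i(y)$ be the value at $(X_0,O(y))$. These operators are Hermitian for real $y$, so reversal conjugates the value.

Let $F(y)$ be a Taylor coefficient of $\Omega(y)$ of total degree at most $k$. It is the value at $(X_0,O(y))$ of a homogeneous invariant of degree at most $k$. Hence $F$ lies in
$$\mathcal V=\mathrm{span}\Big\{J^\alpha=\prod_iJ_i(y)^{\alpha_i}\ :\ |\alpha|\le k\Big\}.$$
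There are polynomially many $J^\alpha$. Each is a polynomial of degree $O(k)$ in $d$ variables, which we can write down explicitly. The space $\mathcal V$ is closed under complex conjugation.

We claim that $\mathbb E[FJ^\alpha]$ can be computed. For a set $S$ of gates of $J_i$, let $J_{i,S}$ be the network in which each gate $L\in S$ is replaced by $\exp(\zeta L)$ and every other gate by the identity. Here $\zeta$ is a new variable. By multilinearity,
$$\sum_S(-1)^{n_i-|S|}J_{i,S}=\zeta^{n_i}J_i(y)+O(\zeta^{n_i+1}).$$
Raise the left side to the power $\alpha_i$, take the product over $i$, and multiply by $\Omega(y)$. Then $FJ^\alpha$ is a Taylor coefficient of order $O(k)$ of the result. There are only constantly many different networks $J_{i,S}$. So the multinomial theorem writes the result as a linear combination of polynomially many disjoint unions of networks. Lemma 5.3 applies to each of them, which proves the claim.

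Now solve the linear system
$$\sum_\alpha f_\alpha\,\mathbb E[J^\alpha J^\beta]=\mathbb E[FJ^\beta],\qquad|\beta|\le k .$$
It has a solution because $F\in\mathcal V$. For any solution, $F'=F-\sum_\alpha f_\alpha J^\alpha$ satisfies $\mathbb E[F'F'']=0$ for all $F''\in\mathcal V$. Taking $F''=\overline{F'}$ shows that $F'=0$. Thus we know the polynomial $F$, and we evaluate it at $y_0$. ∎

### 5.4 Proof of Theorem 5.1

The set of $y$ for which $O(y)$ has the largest possible number of distinct eigenvalues is nonempty and open. Choose a rational $y_0$ in this set with $\sum_ac_a^3y_{0,a}^2\ne0$. Let $O=O(y_0)$, with distinct eigenvalues $\lambda_i$ and spectral projections $E_i$.

Each $E_iO_aE_i$ is a scalar multiple of $E_i$. To see this, recall that the eigenvalues of $O+\varepsilon O_a$ near $\lambda_i$ are $\lambda_i+\varepsilon\nu+o(\varepsilon)$, where $\nu$ runs over the eigenvalues of $E_iO_aE_i$ on the range of $E_i$ [10, Chapter II]. Two different values of $\nu$ would contradict the choice of $y_0$.

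Define $\mathcal E(L)=\sum_iE_iLE_i$. This map is a polynomial in $L\mapsto[O,L]$: take a polynomial that is 1 at 0 and vanishes at all $\lambda_i-\lambda_j$ with $i\ne j$. Therefore
$$X_1=\sum_ac_a\,\mathcal E(O_a)\otimes\mathcal E(O_a)$$
is obtained from $X_0$ by linear combinations and commutators with $O\otimes I$ and $I\otimes O$. By Lemmas 5.2 and 5.4, $\{X_1\}\preceq\{X\}$.

In an orthonormal eigenbasis of $O$, every $\mathcal E(O_a)$ is diagonal. So $X_1$ is diagonal, with real entries $\eta(i,j)=\eta(j,i)$ for $i,j\in[r]$. The matrix $\eta$ has zero row sums, because each $\mathcal E(O_a)$ is traceless. It is nonzero, because
$$\tau\big(X_1(O\otimes O)\big)=\sum_ac_a\,\tau(O_aO)^2=\sum_ac_a^3y_{0,a}^2\neq0 .$$

Given a graph $G$, take one closed wire for each vertex and one gate $\exp(\theta X_1)$ for each edge. The value of this network is
$$\sum_{\sigma:V\to[r]}e^{\theta W(\sigma)},\qquad W(\sigma)=\sum_{(u,v)\in E}\eta(\sigma(u),\sigma(v)).$$
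Its Taylor coefficients give the power sums $\sum_\sigma W(\sigma)^j$. The values of $W$ lie in an explicit list of polynomial length. So a Vandermonde system yields the number of $\sigma$ with each value.

Choose a homomorphism $\phi$ from the additive group generated by the entries of $\eta$ to $\mathbb Z$, with $\phi(\eta(i,j))\neq0$ for some $i,j$. Put $C_{ij}=2^{\phi(\eta(i,j))}$. We can now compute $Z_C(G)=\sum_\sigma2^{\phi(W(\sigma))}$.

If the positive symmetric matrix $C$ had rank one, then $\phi(\eta(i,j))=a_i+a_j$ for some real numbers $a_i$. The zero row sums would force all $a_i=0$, a contradiction. Hence $\mathrm{EVAL}(C)$ is #P-hard by Theorem 2.1. ∎

## 6 Proof of Theorem 1.1(a)

By Theorem 2.1 we may assume that $A$ is not block-rank-1. Fix $g\ge2$. We prove hardness on simple bipartite graphs of maximum degree 3 and girth at least $2g$. Our graphs will have no isolated vertices, so we delete the zero rows and columns of $A$.

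### 6.1 The gate $R$

Let $M=A^2$. It is nonnegative and positive semidefinite, with positive diagonal. Let $M_1,M_2,\dots$ be its irreducible blocks.

A nonbipartite component of $A$ gives one block of the same rank. A bipartite component $\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$ gives the two blocks $BB^T$ and $B^TB$, each having the rank of $B$. A nonnegative rank-one matrix without zero rows or columns has no zero entries. So if every block of $M$ had rank one, $A$ would be block-rank-1. We may therefore assume that $M_1$ has rank $r\ge2$.

Let $U_b$ be the range of $M_b$, and let $P$ be the orthogonal projection onto $\bigoplus_bU_b$. Fix $j\ge\max(g,m)$, so that every $M_b^j$ is entrywise positive. Let $\Lambda$ be the diagonal operator on pairs of indices whose entry at $(x,y)$ is $(M^j)_{xy}$. Define
$$R=(P\otimes P)\,\Lambda\,(P\otimes P).$$
This operator vanishes on $U_b\otimes U_{b'}$ for $b\neq b'$. On $U_b\otimes U_b$ it restricts to a positive definite operator $R_b$ that commutes with the swap. We write $R^0$ for the orthogonal projection onto the range of $R$.

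**Lemma 6.1.** *The operator $R_1$ is not of the form $Q\otimes Q$.*

*Proof.* Write $M_1^j=\sum_{k=1}^r\kappa_kf_kf_k^T$, where $\kappa_k>0$ and the $f_k$ are an orthonormal basis of $U_1$. Then $R_1=\sum_k\kappa_kF_k\otimes F_k$, where $F_k$ is the restriction of $P\,\mathrm{diag}(f_k)P$ to $U_1$.

Let $\varphi\in U_1$ be the positive Perron vector of $M_1$. For nonzero real $f\in U_1$,
$$\langle f,P\,\mathrm{diag}(f)P\varphi\rangle=\sum_x\varphi_xf_x^2>0 .$$
So the $F_k$ are linearly independent, and $R_1$ has rank $r\ge2$ as an element of $\mathrm{End}(U_1)\otimes\mathrm{End}(U_1)$. ∎

### 6.2 Networks from graphs of degree 3

**Lemma 6.2.** *Evaluating networks over $U_1$ with gates $R_1^n$, where the exponents $n\ge 0$ are given in unary, reduces to computing $Z_A$ on the stated class of graphs.*

*Proof.* First take a network over $\bigoplus_bU_b$ in which every gate is $R$. Replace each gate by two vertices joined by a path of length $2j$. Attach the first input and first output leg to one vertex, and the second input and second output leg to the other. Replace each wire by a path of length $2n$, with $n\ge g$.

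The resulting graph is simple and bipartite, with maximum degree 3 and girth at least $2g$. Its partition function is the value of the network with gates $\Lambda$ and with $M^n$ on each wire. Lemma 3.2(ii) replaces $M^n$ by $P$, which gives the value of the original network. Positive powers of $R$ are obtained in series, and $R^0$ by a second application of Lemma 3.2(ii).

It remains to isolate $U_1$. We argue as in the first pinning lemma of [2]. For a network $\Omega$ with gates $R^n$, let $\mathrm{val}_b(\Omega)$ be its value over $U_b$, with $R_b$ in place of $R$. If $\Omega$ is connected, its value is $\sum_b\mathrm{val}_b(\Omega)$. Any network can be made connected by inserting gates $R^0$ on pairs of wires, and this changes no $\mathrm{val}_b$. So we can compute $\sum_b\mathrm{val}_b(\Omega)$ for every $\Omega$.

Let $\mathcal B$ be the set of $b$ for which the functions $\mathrm{val}_b$ and $\mathrm{val}_1$ coincide. For each $b'\notin\mathcal B$ fix a network $\Omega_{b'}$ on which $\mathrm{val}_{b'}$ and $\mathrm{val}_1$ differ. Then
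$$\sum_b\mathrm{val}_b(\Omega)\prod_{b'\notin\mathcal B}\big(\mathrm{val}_b(\Omega_{b'})-\mathrm{val}_{b'}(\Omega_{b'})\big)$$
is a fixed nonzero multiple of $\mathrm{val}_1(\Omega)$. Expanding the product writes it as a fixed linear combination of sums $\sum_b\mathrm{val}_b$ over disjoint unions, and these we can compute. ∎

### 6.3 From $R_1$ to $X$

Write $R_1=\sum_\lambda\lambda\,\Pi_\lambda$ for the spectral decomposition. The eigenvalues are positive, so they generate a free abelian multiplicative group of finite rank. For a homomorphism $\phi$ from this group to $\mathbb Z$, put $X_\phi=\sum_\lambda\phi(\lambda)\Pi_\lambda$.

The operator $\log R_1$ is a real linear combination of operators $X_\phi$. By Lemma 6.1 it is not of the form $Y\otimes I+I\otimes Y$. Hence some $X=X_\phi$ is not of this form either. This $X$ is real symmetric and commutes with the swap, so Theorem 5.1 applies to it.

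Take an instance of $\mathrm{EXP}_c(\{X\})$. Remove its identity gates, recording a factor $r$ for each closed loop of them. Replace $\exp(\theta_iX)$ by $R_1^{n_i}$. Expanding each gate into spectral projections, the value becomes
$$\sum_{\rho}w(\rho)\prod_{i=1}^c\rho_i^{n_i},$$
where $\rho_i$ is the product of the eigenvalues chosen at the gates with variable $\theta_i$. Lemmas 6.2 and 3.2(ii) give the polynomially many numbers $w(\rho)$. The value of the original instance is $\sum_\rho w(\rho)\exp\big(\sum_i\phi(\rho_i)\theta_i\big)$, whose Taylor polynomial we can now write down. This proves Theorem 1.1(a) and Corollary 1.2. ∎

## 7 Non-flatness implies hardness at a prescribed degree

From now on $A$ is a nonzero complex matrix, and
$$N=\mathrm{lcm}(1,\dots,2m).$$

### 7.1 Pairwise independent rows

As in [3, 8], delete the zero rows and columns and group proportional rows into classes $x\in[s]$. Writing $[i]$ for the class of $i$, we have
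$$A_{ij}=\mu_i\mu_jC_{[i],[j]},\qquad \mu_i\neq0,$$
where $C$ is symmetric with nonzero, pairwise nonproportional rows. If $A$ is real, we take $C$ and $\mu$ real. Put
$$D^{[k]}_x=\sum_{i\in x}\mu_i^k .$$

A *weighted graph* has a vector $w_v\in\mathbb C^s$ at each vertex. Its value is
$$\sum_{\xi:V\to[s]}\prod_vw_v(\xi(v))\prod_{(u,v)\in E}C_{\xi(u),\xi(v)} .$$
The *natural* weights are $w_v=D^{[\deg v]}$. With these weights the value is $Z_A(G)$, provided $G$ has no isolated vertices.

A weighted gadget has weights on its nonterminal vertices, and it has an $s\times s$ signature. For connected $\Gamma$, the matrix $M_{\Gamma,A}$ arises from the naturally weighted signature by repeating and rescaling rows and columns and adding zero ones. So one is $N$-flat if and only if the other is.

### 7.2 Admissible weights

In this section we assume that integers $h,q\ge1$ are given with the following properties.

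- **(E1)** There is a gadget $\Theta$ of maximum degree $h$ whose terminals are nonadjacent and have degree $h$, and whose naturally weighted signature $Q$ is nonsingular.
- **(E2)** The vector $D^{[2h]}$ has no zero entry, and $D^{[2h+q]}=D^{[2h]}$.

For (E2) it suffices that neither vector has a zero entry. Indeed, multiply each $\mu_i$ with $i\in x$ by a number $\gamma_x$ with $\gamma_x^q=D^{[2h]}_x/D_x^{[2h+q]}$, and rescale $C$ accordingly. This preserves (E1).

Fix $K\ge2h+q$. We call the following weights *admissible* for a vertex of degree $k\ge1$:

- **(W1)** $D^{[k]}$, if $k\le K$;
- **(W2)** $D^{[j]}$, if $h\le j\le\min(k,K)$ and $j\equiv k\pmod q$;
- **(W3)** the all-one vector, if $q\mid k$.

The cycle in the next proof is the construction of [3, 8]. The path is a variant that retains a vertex weight.

**Lemma 7.1.** *Evaluating graphs with admissible weights reduces to $\mathrm{EVAL}^{(K)}(A)$.*

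*Proof.* Let $D=\mathrm{diag}(D^{[2h]})$. A chain of $n$ copies of $\Theta$ has signature $(QD)^nD^{-1}$. By Lemma 3.2(i) we may therefore use *links*, which are edges with matrix $D^{-1}$ that add $h$ to the degree of each end. A link forces its two ends to take the same value.

Replace a vertex of type (W3) by a cycle of $k/q$ vertices joined by links, each taking $q$ of the original edges. These vertices have degree $2h+q$. Their natural weights cancel the links by (E2).

Replace a vertex of type (W2) by a path $v_0,\dots,v_n$ of links, where $k=j+(n-1)q$. Give $j-h$ original edges to $v_0$, give $q$ to each of $v_1,\dots,v_{n-1}$, and give $h$ to $v_n$. The degrees are $j$, $2h+q$ and $2h$, respectively. Entrywise, the total weight is
$$D^{[j]}\,\big(D^{[2h+q]}\big)^{n-1}D^{[2h]}\,\big(D^{[2h]}\big)^{-n}=D^{[j]} .$$
All vertices now have natural weights and degree at most $K$. ∎

### 7.3 A uniform exponent

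**Lemma 7.2.** *Let $B$ be a symmetric algebraic matrix whose nonzero columns form at most $2m$ proportionality classes. If $B$ is not $N$-flat, then $\mathrm{EVAL}(B)$ is #P-hard.*

*Proof.* By Theorem 2.2 we may assume that $B$ is mult-brk-1. We may also assume that it is purified, since purification preserves flatness and proportionality of columns.

There are then rows $i,j$ with a common support such that the ratio $f(z)=B_{iz}/B_{jz}$ on this support has nonconstant $N$th power. Some power of $f$ is constant, so $|f|$ is constant. The function $g=f/|f|$ takes at most $2m$ values.

Let $L>2m$ be a common multiple of the orders of the phases of all nonzero entries, and put $p_z=B_{jz}^L>0$. By Lemma 3.1(i) there is $b\in[2m]$ with $\sigma=\sum_zp_zg(z)^b\ne0$. Since $b\mid N$, the function $g^b$ is not constant. Hence $0<|\sigma|<\sigma_0=\sum_zp_z$.

Join a new vertex to $u^*$ by $b$ edges and to $v^*$ by $L-b$ edges. The signature $F$ of this gadget satisfies
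$$F_{ii}=|f|^L\sigma_0,\qquad F_{jj}=\sigma_0,\qquad F_{ij}=|f|^b\sigma,\qquad F_{ji}=|f|^{L-b}\,\overline\sigma .$$
The gadget in parallel with its reversal has the symmetric signature $F'=F\circ F^T$, and
$$F'_{ii}F'_{jj}/(F'_{ij}F'_{ji})=(\sigma_0/|\sigma|)^4>1 .$$
So $F'$ is not mult-brk-1, and Theorem 2.2 applies to it. ∎

**Lemma 7.3.** *If a connected gadget with admissible weights has a signature $B$ that is not $N$-flat, then $\mathrm{EVAL}^{(K)}(A)$ is #P-hard.*

*Proof.* Let $\omega$ be a primitive $q$th root of unity, and define
$$\widetilde B=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad \widehat B=\widetilde B\otimes(\omega^{a+b})_{a,b\in\mathbb Z_q}.$$
By Lemma 7.2, $\mathrm{EVAL}(\widehat B)$ is #P-hard.

Let $G$ be connected, with at least one edge. Then $Z_{\widehat B}(G)=0$ unless $G$ is bipartite and all its degrees are divisible by $q$. In that case $Z_{\widehat B}(G)=q^{|V|}Z_{\widetilde B}(G)$.

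Orient all edges of $G$ from one side to the other, replace each edge by the gadget, and give the vertices of $G$ the all-one weight. Their new degrees are divisible by $q$, so all weights are admissible. The values for the two orientations add up to $Z_{\widetilde B}(G)$. Lemma 7.1 computes both. ∎

## 8 Proof of Theorem 1.1(b)

Let $A$ be real. Take $h=m$, $q=2$ and $K=7m$, and let $\Theta$ consist of $m$ parallel paths of length two.

Define vectors $a_x$ by $a_{xi}=\mu_iC_{x,[i]}$. They are nonzero and pairwise nonproportional. The signature of $\Theta$ is $Q_{xy}=\langle a_x,a_y\rangle^m$, which is positive definite by Lemma 3.3. The vectors $D^{[2m]}$ and $D^{[2m+2]}$ are positive. So (E1) and (E2) hold after a real rescaling.

Here *flat* means 2-flat, which for real matrices is the same as $N$-flat. Assume that every connected gadget with admissible weights has a flat signature. We will deduce that every $M_{\Gamma,A}$ is flat. Theorem 2.3 and Lemma 7.3 then give the dichotomy at degree $7m$.

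A single edge is a gadget, so $C$ is flat. Hence $[s]$ is partitioned into *sides*, with an involution $S\mapsto S^*$, such that for $x\in S$ we have $C_{xy}\neq0$ exactly when $y\in S^*$. On $S\times S^*$ we can write $C_{xy}=\nu_x\nu_yH_{xy}$, with $\nu>0$ and $H_{xy}=\pm1$.

**Lemma 8.1.** *The function $\nu$ is constant on each side, and $H$ is a square matrix with $HH^T=|S|\,I$.*

*Proof.* For $j=1,2$, join a vertex of all-one weight to $u^*$ by one edge and to $v^*$ by $2j-1$ edges. Up to row and column scaling, the signature on $S\times S$ is $H\,\mathrm{diag}(\nu^{2j})H^T$.

This matrix has constant positive diagonal. Its other entries are strictly smaller in absolute value, since no two rows of $H$ are proportional. Flatness forces them to be zero. Thus $|S|\le|S^*|$, and by symmetry $H$ is square and invertible. Both $\mathrm{diag}(\nu^2)$ and $\mathrm{diag}(\nu^4)$ on $S^*$ are now multiples of $(H^TH)^{-1}$. So $\nu$ is constant on $S^*$, and the lemma follows. ∎

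**Lemma 8.2.** *For $m\le j\le7m$, the nonzero entries of $D^{[j]}$ on any one side have equal absolute values.*

*Proof.* Let the side be $S^*$, and let $D\neq0$ be the restriction of $D^{[j]}$ to it. Take two vertices of weight $D^{[j]}$. Join them by $\epsilon\in\{1,2\}$ paths of length two, whose middle vertices have all-one weight. Join one of the two vertices to $u^*$ and the other to $v^*$, each by $b$ parallel edges. Choose $\epsilon$ and an odd $b$ so that $b+\epsilon\ge j$ and $b+\epsilon\equiv j\pmod2$. These weights are admissible.

By Lemma 8.1, the signature on $S\times S$ is a nonzero multiple of $F=H\,\mathrm{diag}(D)^2H^T$. This matrix is positive semidefinite and flat, with constant diagonal $\delta>0$. So it is a direct sum of rank-one blocks with entries $\pm\delta$. Fix one block, of size $n$. Its only nonzero eigenvalue is $n\delta$.

Column $z$ of $H$ is an eigenvector of $F$ with eigenvalue $|S|D_z^2$, and it has no zero entry. Restricting it to the block shows that $|S|D_z^2=n\delta$ whenever $D_z\ne0$. ∎

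Fix a side and a parity of $j$. For distinct $z,z'$ in the side, consider the four functions
$$D^{[j]}_z,\qquad D^{[j]}_{z'},\qquad D^{[j]}_z+D^{[j]}_{z'},\qquad D^{[j]}_z-D^{[j]}_{z'} .$$
On this parity class they are real exponential sums with positive bases $|\mu_i|$, and they have at most $3m$ terms in total. By Lemma 8.2 their product vanishes at $3m$ or more values of $j$. By Lemma 3.1(iii), one of them vanishes identically.

Consequently, on this side and for this parity, $D^{[j]}=c_j\,\mathbf v$ for a fixed vector $\mathbf v$ with entries in $\{0,\pm1\}$. Here $c_j$ is a real exponential sum with at most $m$ terms. Unless $c_j$ vanishes identically, it is nonzero for some $j\in[m,7m]$ of the given parity.

Suppose that a connected gadget $\Gamma$ has a naturally weighted signature that is not flat. The two rows on which $\Psi_2$ fails have nonzero entries in a common column, so they belong to one side $S$. Once $u^*$ is assigned to $S$, the side of every other vertex is determined in all nonzero terms.

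At each nonterminal vertex of degree $k>7m$ we have $c_k\ne0$ for its side, since otherwise the rows in $S$ would vanish. Replace its weight by $D^{[j]}$, where $j\in[m,7m]$, $j\equiv k\pmod 2$ and $c_j\ne0$. This multiplies the rows in $S$ by a nonzero scalar. The resulting gadget is admissible and not flat, a contradiction.

Finally we pass to simple graphs by stretching, as in [8]. Replacing each edge of $G$ by a path of length $n\ge2$ gives a simple graph within the same degree bound. Its partition function is $Z_{A^n}(G)$, and Lemma 3.2(ii) recovers $Z_A(G)$. ∎

## 9 Proof of Theorem 1.1(c)

### 9.1 Picking $h$

We imitate complex conjugation by a power, as in [3], and count the monomials involved.

**Lemma 9.1.** *Conditions (E1) and (E2) can be met with $q=h\le m(2^{3m^2+2m}+1)$.*

*Proof.* Let $\Theta$ have $2m$ nonterminal vertices. Join $m$ of them to $u^*$ by one edge and to $v^*$ by $\ell$ edges. Join the other $m$ with the roles of the terminals exchanged. Then $h=m(\ell+1)$.

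With $a_{xi}=\mu_iC_{x,[i]}$ as before, consider the following polynomial in variables $b_{xi}$ and $\nu_i$:
$$\Phi=\det\Big[\Big(\sum_ia_{xi}b_{yi}\Big)^m\Big(\sum_ib_{xi}a_{yi}\Big)^m\Big]_{x,y}\ \prod_x\Big(\sum_{i\in x}(\mu_i\nu_i)^{2m}\Big)\Big(\sum_{i\in x}(\mu_i\nu_i)^{3m}\Big).$$
At $b_{xi}=a_{xi}^\ell$ and $\nu_i=\mu_i^\ell$, it equals $\det Q\cdot\prod_xD_x^{[2h]}D_x^{[3h]}$.

At $b=\overline a$ and $\nu=\overline\mu$ it is positive. Indeed, the matrix is then the Gram matrix of the vectors $(a_x\otimes\overline{a_x})^{\otimes m}$, which are independent by Lemma 3.3.

The determinant is homogeneous of degree at most $2m^2$ in at most $m^2$ variables, so it has at most $2^{3m^2}$ monomials. The product over $x$ has at most $4^m$ monomials. By Lemma 3.1(i), some $\ell\le2^{3m^2+2m}$ makes $\Phi$ nonzero. ∎

### 9.2 Reducing the degrees

**Theorem 9.2.** *If some $M_{\Gamma,A}$ is not $N$-flat, then $\mathrm{EVAL}^{(2^{7m^2})}(A)$ is #P-hard.*

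*Proof.* The polynomial $\Psi_N$ is homogeneous of degree $t=2N+3$. Since $\mathrm{lcm}(1,\dots,n)<3^n$ [9] and $m\ge2$, we have $t+1\le16^m$. So there are at most $T=2^{4m^2-4m}$ monomials of degree $t$ in $m$ variables. Take $h=q$ from Lemma 9.1, and put
$$K=(T+1)h\le4m\cdot2^{7m^2-2m}\le2^{7m^2}.$$

Take $\Gamma$ connected, with natural weights. Fix four entries of its signature at which $\Psi_N\ne0$. Let $v$ be a nonterminal vertex of degree $k>K$. Keep all other weights fixed, and give $v$ the weight $D^{[j]}$.

Each entry of the signature is a linear form in the numbers $\mu_i^j$. So the value of $\Psi_N$ is an exponential sum in $j$ with at most $T$ terms and nonzero bases. It is nonzero at $j=k$. By Lemma 3.1(ii), it is nonzero at one of the $T$ integers $j\equiv k\pmod h$ with $h\le j<K$. We give $v$ that weight, which is admissible.

Treating all such vertices in turn yields an admissible gadget whose signature is not $N$-flat. Lemma 7.3 completes the proof. ∎

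Together with Theorem 2.3, this proves the bound in Theorem 1.1(c).

### 9.3 Simple graphs

Let $N'=\mathrm{lcm}(1,\dots,4m)$, and let $\mathbf X$ be a symmetric $m\times m$ matrix of indeterminates. Evaluate $\Psi_{N'}$ on the $2\times2$ submatrices of $M_{\Gamma,\mathbf X}$, for all simple gadgets $\Gamma$. By Hilbert's basis theorem, the ideal generated by these polynomials is already generated using a finite set of simple gadgets. This set depends only on $m$. Let $\Delta_0(m)$ bound the degrees in these gadgets.

Suppose $A$ fails the criterion. By Theorem 2.3, some polynomial in the ideal is nonzero at $A$. Hence $B=M_{\Gamma,A}$ is not $N'$-flat for some $\Gamma$ in the finite set.

Apply Theorem 9.2 to the $2m\times2m$ matrix $\widetilde B=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$, with a single edge as the gadget. It shows that $\mathrm{EVAL}(\widetilde B)$ is #P-hard at degree $2^{28m^2}$. As in Lemma 7.3, we compute $Z_{\widetilde B}(G)$ for connected bipartite $G$ by substituting $\Gamma$ for every edge, once in each orientation. The resulting graphs are simple, with degree at most $2^{28m^2}\Delta_0(m)$. This completes the proof of Theorem 1.1. ∎

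## 10 Proof of Theorem 1.3

Both matrices have two classes, labeled 0 and 1, with
$$C=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
We pad them with zero rows and columns to size $m$. Each isolated input vertex contributes a factor $m$, so we consider graphs without isolated vertices.

Suppose that for some even $k\geq2$ the numbers $\alpha=D_0^{[k]}$ and $\beta=D_1^{[k]}$ are positive and distinct. Join a vertex to $u^*$ by one edge and to $v^*$ by $k-1$ edges. The naturally weighted signature is
$$\begin{pmatrix}\alpha+\beta&\alpha-\beta\\\alpha-\beta&\alpha+\beta\end{pmatrix}.$$
This gadget in parallel with its reversal has a symmetric signature that is not mult-brk-1. So the problem is #P-hard by Theorem 2.2.

**The real matrix.** Let $n=\lfloor m/2\rfloor$. In class 0, take the $\mu_i$ to be $1,\dots,n$. In class 1, take the roots of $\prod_{i=1}^n(x-i)+\varepsilon$, where $\varepsilon\ne0$ is rational and small enough that all roots are real and positive.

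By Newton's identities, $D_0^{[k]}=D_1^{[k]}$ for $k<n$. So for graphs of maximum degree less than $n$,
$$Z_{A_1}(G)=Z_C(G)\prod_vD_0^{[\deg v]} .$$
Here $Z_C(G)$ is an exponential sum of a quadratic form over $\mathbb Z_2$, which is computable in polynomial time [7]. On the other hand, the two sets of positive numbers are different, so some even power sum separates them. Hence $\mathrm{EVAL}(A_1)$ is #P-hard.

**The complex matrix.** Let $a=\lfloor(m-1)/2\rfloor$. Take the $a$th roots of unity in class 0 and the $(a+1)$th roots of unity in class 1.

For $1\le k<a(a+1)$, at most one entry of $D^{[k]}$ is nonzero. So on graphs of maximum degree less than $a(a+1)$, at most one assignment of classes contributes, and $Z_{A_2}$ is computable in polynomial time. Note that $a(a+1)\ge m(m-2)/4$. For $k=2a(a+1)$ we have $D^{[k]}=(a,a+1)$, so $\mathrm{EVAL}(A_2)$ is #P-hard. ∎
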